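\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\normalfont\bfseries}{\itshape}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kX}{\mathfrak{X}}
\newcommand{\kL}{\mathfrak{L}}
\DeclareMathOperator{\opt}{opt}

\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{%
  \begin{minipage}{0.96\textwidth}
    \textsc{#1}\hfill\textbf{Parameter:} $k$\\
    \textbf{Input:} #2\\
    \textbf{Output:} #3
  \end{minipage}}\par\medskip}

\title{\texorpdfstring{Finding $k$-Secluded Trees via Short Cycles}{Finding k-Secluded Trees via Short Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An induced subtree of a graph is $k$-secluded if it has at most~$k$ neighbors. Donkers, Jansen, and de Kroon showed that compact descriptions of all maximum-weight $k$-secluded trees of a vertex-weighted graph can be computed in time~$2^{\Oh(k \log k)} \cdot n^4$. We give a short and elementary proof of this theorem and of its counting version. Once leaves are contracted, a root vertex can be joined to a cycle so that the path and the cycle together contain only~$\Oh(\log n)$ vertices of degree more than two. We branch on the first part of this subgraph that the tree does not contain. Every branch lowers~$k$, and the theorem follows from the inequality~$(\ln n)^k \leq k! \cdot n$. The structural lemma, the flow computations, and the progress measure of the original proof are not needed.
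\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background}
In a secluded subgraph problem, the solution must have little contact with the rest of the graph. A \emph{$k$-secluded tree} in a graph~$G$ is an induced subgraph~$H$ that is a tree and whose open neighborhood satisfies~$|N_G(H)| \leq k$. This paper concerns the following problem.

\problembox{Large Secluded Tree}{A graph~$G$, an integer~$k \geq 0$, and weights~$w \colon V(G) \to \mathbb{N}^+$.}{A heaviest $k$-secluded tree of~$G$, or the answer that there is none.}

Golovach, Heggernes, Lima, and Montealegre~\cite{GHLM} proved by recursive understanding that the problem is fixed-parameter tractable, with a double-exponential dependence on~$k$. Donkers, Jansen, and de Kroon~\cite{DJK} lowered the running time to~$2^{\Oh(k \log k)} \cdot n^4$. Their main theorem gives more than one optimal tree: it represents all of them by compact \emph{descriptions}, from which they can also be counted.

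\paragraph{Results}
We give a simpler, self-contained proof of the enumeration theorem of~\cite{DJK} (Theorem~\ref{thm:enum}) and of the accompanying results on finding and counting (Corollary~\ref{cor:find} and Theorem~\ref{thm:count}), with the same time bounds. The algorithm has one reduction rule and one branching rule, and its only subroutine is a breadth-first search.

\paragraph{Techniques}
The algorithm of~\cite{DJK} grows a tree in an arbitrary direction, and one of its branches leaves~$k$ unchanged. Two arguments are needed to bound the depth of the recursion. A progress measure shows that repeating this branch enlarges the neighborhood of the tree. A structural lemma, implemented by flow computations, then finds a vertex adjacent to every solution as soon as that neighborhood has more than~$k(k+1)$ vertices.

We avoid both arguments by heading for a nearby cycle. After contracting leaves, we find a connected subgraph that contains the root and a cycle, and that consists of~$\Oh(\log n)$ \emph{blocks}. A block is a single vertex or a path of degree-2 vertices. No induced tree contains all the blocks, so we branch on the first one that is not fully used. This block contains a neighbor of the tree, so~$k$ always drops. Since it is the \emph{first} such block, no tree is found twice. The recursion tree therefore has depth at most~$k$ and degree~$\Oh(\log n)$.

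Several ingredients are borrowed. From~\cite{DJK} we take the notion of a description, the set of mandatory vertices, the contraction of leaves, and the fact that an optimal tree cuts a degree-2 path at a lightest available vertex. Branching on a short cycle is a classical approach to \textsc{Feedback Vertex Set}, see Raman, Saurabh, and Subramanian~\cite{RSS}. It rests on the logarithmic girth of graphs of minimum degree three, which goes back to Erd\H{o}s and P\'osa~\cite{EP}. It is also standard that~$(\log n)^k$ is a fixed-parameter running time~\cite{book}. Our contribution is to observe that a rooted and ordered form of this branching gives the entire theorem.

\paragraph{Related work}
Descriptions are modeled on the compact representations of minimal feedback vertex sets due to Guo et al.~\cite{Guo}, of which Saito and Tamura~\cite{ST} recently studied a relaxation. A cycle joined to a root by a path is called a balloon by Lee and Wahlstr\"om~\cite{LW}. They use balloons as constraints of a linear program for minimizing the neighborhood of a rooted subgraph. Jansen, de Kroon, and W\l{}odarczyk~\cite{JKW} find heaviest connected secluded subgraphs in single-exponential time when finitely many induced subgraphs are forbidden, which does not cover trees. Bla\v{z}ej et al.~\cite{BJORS} treat hereditary properties definable in counting monadic second-order logic, but require the neighborhood to be a minimal separator. We know of no earlier proof of Theorem~\ref{thm:enum} other than the one in~\cite{DJK}.

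\paragraph{Organization}
Section~\ref{sec:framework} defines descriptions and the rooted problem. Section~\ref{sec:main} solves the rooted problem and derives the theorems, and Section~\ref{sec:conclusion} concludes. The appendix, which the proof does not use, improves the dependence on~$n$.

\section{Framework for listing secluded trees}\label{sec:framework}

Graphs are simple and undirected, with~$n$ vertices and~$m$ edges. We identify an induced subgraph with its vertex set, and write~$w(H)$ for the total weight of~$H$. Adding or comparing two weights takes constant time, and~$\log$ has base two.

Let~$\X$ be a family of pairwise disjoint non-empty sets. A \emph{transversal} of~$\X$ is a set formed by picking one element from each member. In particular, the only transversal of the empty family is~$\emptyset$.

\begin{definition}[\cite{DJK}]
Let~$r \in V(G)$ and let~$\X$ be a family of pairwise disjoint non-empty subsets of~$V(G) \setminus \{r\}$. The pair~$(r,\X)$ is a \emph{description} if, for every transversal~$S$ of~$\X$, the component~$H$ of~$r$ in~$G-S$ is a tree with~$N_G(H) = S$. It \emph{describes} the trees that arise in this way. For a set~$\kX$ of descriptions, $\T_G(\kX)$ is the set of trees described by its members.
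\end{definition}

The recursion works on \emph{instances}~$I = (G,k,F,r,w)$, where~$F \subseteq V(G)$ is a set of mandatory vertices and~$r \in F$ is the \emph{root}. A \emph{solution} of~$I$ is a $k$-secluded tree of~$G$ that contains~$F$. We write~$\opt(I)$ for the largest weight of a solution, with~$\max \emptyset = -\infty$, and call the solutions of that weight \emph{optimal}.

\begin{definition}
A \emph{listing} for~$I$ is a set~$\kL$ of families, each consisting of pairwise disjoint non-empty subsets of~$V(G) \setminus \{r\}$, such that:
\begin{enumerate}
\item every transversal of a family in~$\kL$ is the neighborhood of an optimal solution;
\item the neighborhood of each optimal solution is a transversal of exactly one family in~$\kL$.
\end{enumerate}
\end{definition}

A solution~$H$ is the component of~$r$ in~$G - N_G(H)$, so it is determined by its neighborhood. This gives the following.

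\begin{observation}\label{obs:listing}
If~$\kL$ is a listing for~$I$, then the pairs~$(r,\X)$ with~$\X \in \kL$ are descriptions. They describe each optimal solution exactly once, and nothing else. The number of optimal solutions is~$\sum_{\X \in \kL} \prod_{X \in \X} |X|$.
\end{observation}

Our goal is thus to solve the problem below.

\problembox{List Secluded Supertrees}{An instance~$I = (G,k,F,r,w)$.}{The value~$\opt(I)$ and a listing for~$I$.}

\section{List secluded supertrees}\label{sec:main}

Section~\ref{sec:sub} shows how to remove leaves and how to find the blocks to branch on. The algorithm is stated in Section~\ref{sec:alg}, proved correct in Section~\ref{sec:correct}, and analyzed in Section~\ref{sec:time}. The theorems follow in Section~\ref{sec:theorems}.

\subsection{Subroutines}\label{sec:sub}

Let~$v \neq r$ be a vertex of degree one, with neighbor~$u$. To \emph{contract}~$v$, we delete it, add~$w(v)$ to the weight of~$u$, and replace~$v$ by~$u$ in~$F$ if~$v \in F$.

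\begin{lemma}\label{lem:leaf}
Contracting~$v$ changes neither the optimal weight nor the set of neighborhoods of optimal solutions.
\end{lemma}
\begin{proof}
A solution that contains~$v$ contains~$u$, since it connects~$v$ to~$r$. An optimal solution that contains~$u$ contains~$v$, since otherwise adding~$v$ gives a heavier solution. So every optimal solution contains both or neither of~$u$ and~$v$. The map~$H \mapsto H \setminus \{v\}$ is a bijection from the solutions that contain both or neither to the solutions of the new instance, and it preserves weights and neighborhoods.
\qed
\end{proof}

An instance is \emph{reduced} if~$r$ is not isolated and no other vertex has degree one. A \emph{junction} is a vertex other than~$r$ of degree at least three. A \emph{chain} is the vertex set of an induced path in~$G-r$ whose vertices all have degree two in~$G$; it need not be maximal. A \emph{block} is a chain or a set consisting of one junction.

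\begin{definition}
A \emph{trap} is a sequence~$B_1,\dots,B_t$ of pairwise disjoint blocks such that, for every solution~$H$, some block is not contained in~$H$, and the first such block intersects~$N_G(H)$.
\end{definition}

\begin{lemma}\label{lem:trap}
Every reduced instance has a trap with at most~$4\log(4n)$ blocks, and such a trap can be found in time~$\Oh(n+m)$.
\end{lemma}
\begin{proof}
For~$v$ in the component of~$r$, let~$d(v)$ be the least number of junctions on a path from~$r$ to~$v$. Breadth-first search with costs~$0$ and~$1$ gives a spanning tree~$R$ of this component, rooted at~$r$, in which the path to each~$v$ has~$d(v)$ junctions.

Walk down~$R$ from~$r$, always moving to a child with the smallest subtree, and stop at the first vertex~$u$ that is incident with an edge~$uv \notin E(R)$. As long as we have not stopped, all edges at the current vertex belong to~$R$. That vertex then has a child, because the instance is reduced, so the walk can continue. If the vertex is a junction, it has at least two children, and the step at least halves the size of the current subtree. Hence
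\[
 d(u) \leq \log n + 1 \qquad\text{and}\qquad d(v) \leq d(u)+1 \leq \log n + 2 .
\]

Let~$P$ and~$Q$ be the paths in~$R$ from~$r$ to~$u$ and to~$v$. Cut first~$P - r$ and then~$Q - V(P)$, in order away from the root, into single junctions and maximal runs of degree-2 vertices. Call the pieces~$B_1,\dots,B_t$. Each run is an induced path, as otherwise it would form a cycle that is a whole component of~$G$ without~$r$. So the pieces are blocks. A path with~$j$ junctions gives at most~$2j+1$ pieces, hence~$t \leq 4 \log n + 8 = 4\log(4n)$. All of this takes linear time.

Each set~$W_i = \{r\} \cup B_1 \cup \dots \cup B_i$ is connected, and~$G[W_t]$ contains a cycle through~$uv$. So for any solution~$H$ there is a first block~$B_i \not\subseteq H$. The connected set~$W_i$ has vertices both inside and outside~$H$, so it intersects~$N_G(H)$. It does so in~$B_i$, because the rest of~$W_i$ lies in~$H$.
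\qed
\end{proof}

\subsection{The algorithm}\label{sec:alg}

Given an instance~$I = (G,k,F,r,w)$ with~$k \geq 1$ and a trap~$B_1,\dots,B_t$, define the subinstances~$I_i = (G - B_i,\, k-1,\, F_i,\, r,\, w)$ by
\[
 F_i = (F \setminus B_i) \cup B_1 \cup \dots \cup B_{i-1} \cup
 \begin{cases}
  N_G(B_i) & \text{if $B_i$ is a chain,}\\
  \emptyset & \text{otherwise.}
 \end{cases}
\]
The algorithm returns a value and a set of families, as follows.

\begin{enumerate}
\item\label{step:leaf} Contract degree-1 vertices other than~$r$ until none remain.

\item\label{step:base} If~$r$ is isolated and~$F = \{r\}$, return~$(w(r), \{\emptyset\})$. Otherwise, if~$r$ is isolated or~$k = 0$, return~$(-\infty, \emptyset)$.

\item\label{step:branch} Compute a trap~$B_1,\dots,B_t$ by Lemma~\ref{lem:trap}. For each~$i$ with~$B_i \not\subseteq F$, solve~$I_i$ recursively to obtain~$\opt(I_i)$ and a listing~$\kL_i$. Let~$M_i$ be the set of lightest vertices of~$B_i \setminus F$, let~$\mu_i$ be their common weight, and put
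\[
 \omega_i = \opt(I_i) + w(B_i) - \mu_i .
\]
Return~$\omega = \max_i \omega_i$ and~$\kL = \{\X \cup \{M_i\} \mid \omega_i = \omega,\ \X \in \kL_i\}$.
\end{enumerate}

\subsection{Proof of correctness}\label{sec:correct}

Fix an instance~$I$ with~$k \geq 1$ and a trap~$B_1,\dots,B_t$. A \emph{choice} is a triple~$(i,x,H')$ in which~$x \in B_i \setminus F$ and~$H'$ is a solution of~$I_i$. Its \emph{result} is the set~$H' \cup (B_i \setminus \{x\})$.

\begin{lemma}\label{lem:branch}
\begin{enumerate}
\item[(a)] The result~$H$ of a choice~$(i,x,H')$ is a solution of~$I$, and~$N_G(H) = N_{G-B_i}(H') \cup \{x\}$.
\item[(b)] Every optimal solution of~$I$ is the result of exactly one choice.
\end{enumerate}
\end{lemma}
\begin{proof}
When~$B_i$ is a chain, we list its vertices in order as~$x_1,\dots,x_p$ and let~$x_0x_1$ and~$x_px_{p+1}$ be the two edges that leave it. Thus~$N_G(B_i) = \{x_0,x_{p+1}\}$, where possibly~$x_0 = x_{p+1}$.

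(a) Since~$x \notin F$, we have~$F \subseteq H$. Suppose first that~$x$ is a junction. Then~$H = H'$ is a tree and~$x$ is its only possible new neighbor, so~$H$ is a solution of~$I$. The first block not contained in~$H$ is~$B_i = \{x\}$, so~$x \in N_G(H)$ by the definition of a trap.

Now suppose that~$B_i$ is a chain and~$x = x_j$. The tree~$H'$ contains~$x_0$ and~$x_{p+1}$. We obtain~$H$ by attaching to these vertices the pendant paths~$x_1,\dots,x_{j-1}$ and~$x_p,\dots,x_{j+1}$, which may be empty. So~$H$ is a tree and is adjacent to~$x$. No vertex outside~$H' \cup B_i$ has a neighbor in~$B_i$. This gives the formula for~$N_G(H)$, and hence~$|N_G(H)| \leq k$.

(b) A choice is determined by its result~$H$: the block~$B_i$ is the first one not contained in~$H$, and then~$\{x\} = B_i \setminus H$ and~$H' = H \setminus B_i$.

For existence, let~$H$ be optimal, let~$B_i$ be the first block not contained in~$H$, and take~$x \in B_i \cap N_G(H)$. Then~$x \notin F$. If~$x$ is a junction, then~$H$ is a solution of~$I_i$ and is the result of~$(i,x,H)$.

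Otherwise~$B_i$ is a chain, say with~$x = x_j$. If only one of the two neighbors of~$x$ were in~$H$, then~$H \cup \{x\}$ would be a heavier solution: it would be a tree, and the neighborhood would lose~$x$ and gain at most one vertex. So~$x_{j-1},x_{j+1} \in H$. The tree~$H$ connects these vertices to~$r \notin B_i$ without using~$x$, so it contains all of~$x_{j-1},\dots,x_0$ and~$x_{j+1},\dots,x_{p+1}$. Therefore~$H' = H \setminus B_i$ arises from~$H$ by removing at most two pendant paths. It is a tree, it contains~$F_i$, and its neighbors in~$G-B_i$ lie in~$N_G(H) \setminus \{x\}$. Hence~$(i,x,H')$ is a choice with result~$H$.
\qed
\end{proof}

\begin{lemma}\label{lem:correct}
The algorithm returns~$\opt(I)$ and a listing for~$I$.
\end{lemma}
\begin{proof}
We use induction on~$k$. Step~\ref{step:leaf} is safe by Lemma~\ref{lem:leaf}. If~$r$ is then isolated, the only tree containing it is~$\{r\}$. If not, the instance is reduced and has a trap, so every solution has a neighbor and there is no solution for~$k=0$. Hence Step~\ref{step:base} is correct.

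In Step~\ref{step:branch}, the result of a choice~$(i,x,H')$ has weight~$w(H') + w(B_i) - w(x)$. This is at most~$\omega$, with equality exactly when
\begin{equation}\label{eq:best}
 \omega_i = \omega, \qquad x \in M_i, \qquad \text{and $H'$ is optimal for $I_i$.}
\end{equation}
By Lemma~\ref{lem:branch}, we have~$\opt(I) = \omega$, and the optimal solutions correspond one-to-one to the choices that satisfy~\eqref{eq:best}. Their neighborhoods are the sets~$N_{G-B_i}(H') \cup \{x\}$, and these are distinct because a solution is determined by its neighborhood. By induction, the transversals of the families~$\X \in \kL_i$ are the sets~$N_{G-B_i}(H')$ with~$H'$ optimal, each occurring once. The members of such a family lie in~$G-B_i$ and so are disjoint from~$M_i$. Thus the transversals of the families in~$\kL$ are the neighborhoods of the optimal solutions of~$I$, each occurring once.
\qed
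\end{proof}

\subsection{Runtime analysis}\label{sec:time}

\begin{lemma}\label{lem:time}
The algorithm runs in time~$2^{\Oh(k \log k)} \cdot n(n+m)$.
\end{lemma}
\begin{proof}
Let~$b = 4\log(4n)$. Each call makes at most~$b$ recursive calls, all of which lower the parameter by one. So at depth~$j \leq k$ there are at most~$b^j$ calls, and each returns at most~$b^{k-j}$ families. A call takes time~$\Oh(n+m)$, including the construction of its instance, plus~$\Oh(n)$ for each family it returns. The total is~$\Oh((k+1)\, b^k (n+m))$. Since~$y^k/k! \leq e^y$ for all~$y \geq 0$, we have
\[
 b^k \leq 6^k (\ln 4n)^k \leq 6^k \cdot k! \cdot 4n ,
\]
which gives the bound.
\qed
\end{proof}

\subsection{Enumerating, finding, and counting}\label{sec:theorems}

The results of~\cite{DJK} now follow by trying all roots.

\begin{theorem}\label{thm:enum}
Let~$G$ be a graph with weights~$w \colon V(G) \to \mathbb{N}^+$ and let~$k \geq 0$. In time~$2^{\Oh(k \log k)} \cdot n^4$ one can compute a set~$\kX$ of descriptions for which~$\T_G(\kX)$ consists precisely of the maximum-weight $k$-secluded trees of~$G$, and in which every such tree~$H$ has exactly~$|V(H)|$ descriptions.
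\end{theorem}
\begin{proof}
Run the algorithm on~$(G,k,\{r\},r,w)$ for each~$r \in V(G)$. By Lemma~\ref{lem:time} this takes the stated time. Let~$w^*$ be the largest value returned. Output~$(r,\X)$ for every root~$r$ with value~$w^*$ and every~$\X$ in its listing. By Lemma~\ref{lem:correct} and Observation~\ref{obs:listing}, only $k$-secluded trees of the maximum weight~$w^*$ are described, and each of them is described once for every root that it contains.
\qed
\end{proof}

Take any description~$(r,\X) \in \kX$ and any transversal~$S$ of~$\X$. The component of~$r$ in~$G-S$ is a heaviest $k$-secluded tree, and if~$\kX$ is empty there is no such tree.

\begin{corollary}\label{cor:find}
\textsc{Large Secluded Tree} can be solved in time~$2^{\Oh(k \log k)} \cdot n^4$.
\end{corollary}

\begin{theorem}\label{thm:count}
The number of heaviest trees among the $k$-secluded trees that contain a given vertex~$v$ can be computed in time~$2^{\Oh(k \log k)} \cdot n^3$. The number of all maximum-weight $k$-secluded trees can be computed in time~$2^{\Oh(k \log k)} \cdot n^4$.
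\end{theorem}
\begin{proof}
For the first claim, run the algorithm on~$(G,k,\{v\},v,w)$ and evaluate the formula of Observation~\ref{obs:listing}. All numbers involved are at most~$(n+1)^k$, so they fit in~$\Oh(k+1)$ machine words.

For the second claim, compute the maximum weight~$w^*$ as above; the answer is zero if~$w^* = -\infty$. Order the vertices as~$v_1,\dots,v_n$, and obtain~$w_j$ from~$w$ by doubling the weights of~$v_j,\dots,v_n$. Every $k$-secluded tree~$H$ has~$w_j(H) \leq 2w^*$, with equality exactly when~$w(H) = w^*$ and~$H$ avoids~$v_1,\dots,v_{j-1}$. Apply the first claim to each pair~$v_j,w_j$, and add up the counts for which the optimal weight is~$2w^*$. This counts every maximum-weight tree once, at its first vertex.
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The~$2^{\Oh(k \log k)} \cdot n^4$ bound for enumerating and counting heaviest secluded trees follows from branching along a short path and cycle at the root. The theorems bound only the running time, and we made use of this: our recursion tree has up to~$(4 \log 4n)^k$ leaves, whereas the size of the one in~\cite{DJK} is bounded in terms of~$k$ alone. If a bound of the latter kind is wanted, it suffices to exchange Lemma~\ref{lem:trap} for the lemma in the appendix. Neither version answers the question from~\cite{DJK} of whether a single-exponential dependence on~$k$ is possible.

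\appendix

\section{Traps whose length does not depend on \texorpdfstring{$n$}{n}}

Nothing above depends on this appendix. It brings back the idea from~\cite{DJK} that many ways out of a partial tree force a vertex into the neighborhood, but finds that vertex by greedy walks instead of flows.

\begin{lemma}\label{lem:trap2}
In a reduced instance with~$k \geq 1$, a trap with~$\Oh(k^2)$ blocks can be found in time~$\Oh(n+m)$.
\end{lemma}
\begin{proof}
Let~$q = 2k^2+2k+1$. Grow a path from~$r$ until its vertex set~$T$ spans a cycle or the path has~$q$ junctions as inner vertices. Since the instance is reduced, the path can be extended as long as it is induced. Cut~$T \setminus \{r\}$ into~$\Oh(q)$ blocks as in Lemma~\ref{lem:trap}. As in that proof, these blocks satisfy the trap condition for every solution that does not contain~$T$. If~$G[T]$ has a cycle, we are done.

Otherwise the path is induced, so there are distinct edges~$e_1,\dots,e_q$ leaving~$T$. Mark the vertices of~$T$. For~$i = 1,\dots,q$, leave~$T$ along~$e_i$ and walk on, never reversing the last edge and marking each new vertex, until an already marked vertex is reached. The \emph{successor} of a marked vertex outside~$T$ is the next vertex on the walk that marked it. Let~$z$ be a vertex at which the largest number of walks end. This takes linear time. We show that~$z \in N_G(H)$ for every solution~$H \supseteq T$. Appending the block~$\{z\}$, if~$z \notin T$, then gives a trap.

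Let~$S = N_G(H)$, and suppose that walk~$i$ avoids~$S$. Then it is a path in the tree~$H$, and it ends in the component~$C_i$ of~$H - T$ that~$e_i$ enters. As~$e_i$ is the only edge between~$T$ and~$C_i$, different such walks have different components. The last vertex of walk~$i$ was marked by an earlier walk. That walk did not leave~$T$ along~$e_i$, so it entered~$C_i$ from~$S$. Hence~$C_i$ contains the successor of a vertex of~$S$, and it follows that at most~$k$ walks avoid~$S$.

In addition, at most~$k$ walks mark a vertex of~$S$. All remaining walks end in~$S$, so at most~$2k$ walks end outside~$S$ and more than~$2k^2$ end in~$S$. Some vertex is therefore the end of more than~$2k$ walks. The same then holds for~$z$, which forces~$z \in S$.
\qed
\end{proof}

Section~\ref{sec:correct} applies to any trap, so we may use Lemma~\ref{lem:trap2} in Step~\ref{step:branch}. The proof of Lemma~\ref{lem:time} then holds with~$b = \Oh(k^2)$. For each root we obtain~$2^{\Oh(k \log k)}$ descriptions in time~$2^{\Oh(k \log k)} \cdot (n+m)$, and the time in Theorem~\ref{thm:enum} drops to~$2^{\Oh(k \log k)} \cdot n(n+m)$.

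\end{document}
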